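# Geometrizing realizable learning under non-interactive local differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study distribution-free PAC learning of a finite concept class $\mathcal C$ from noise-free examples, each privatized by its owner without interaction. Characterizing the sample complexity of this task was left open by Edmonds, Nikolov and Pitassi (2022), who settled the agnostic case. We introduce a modulus $\delta(\alpha)$ of the class and prove that the sample complexity at accuracy $\alpha$ and privacy level $\varepsilon\le1$ is $\varepsilon^{-2}\delta(\alpha)^{-2}$, up to a constant factor in $\alpha$ and a factor $O(\log|\mathcal C|)$. The upper bound is attained when all individuals use the same mixture of binary channels, selected by a minimax theorem. We also show that two natural simplifications are impossible. Comparing two, or even polynomially many, distributions at a time can underestimate the sample complexity exponentially. Moreover, unless NP has randomized quasi-polynomial-time algorithms, no efficiently computable parameter determines it even up to a polynomial, in contrast to the agnostic case.

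## 1. Introduction

Classifiers are increasingly trained on data that their owners are unwilling to reveal. Under local differential privacy, every individual randomizes their own labelled example before releasing it. The simplest protocols to deploy are non-interactive: the randomization is fixed in advance and everybody reports once. It is therefore a basic question which concept classes can be learned in this way, and from how many individuals.

Kasiviswanathan et al. (2011) showed that such protocols are polynomially equivalent to non-adaptive statistical queries, and that interaction can help exponentially under a fixed distribution of the features. For distribution-free learning, Daniely and Feldman (2019) bounded the sample complexity of classes closed under negation from below by their margin complexity. They asked for a matching upper bound, and Dagan and Feldman (2020) proved that there is none.

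Edmonds, Nikolov and Pitassi (2022), building on Edmonds, Nikolov and Ullman (2020), characterized *agnostic* learning by the approximate $\gamma_2$ norm. They also characterized realizable *refutation* by another efficiently computable quantity. They left open the classical problem of *realizable learning*, in which the labels are given by a member of the class. It can be exponentially easier than agnostic learning, as it is for conjunctions. The general characterizations of Feldman (2017) and Chen and Rakhlin (2025) concern interactive protocols.

To state our result, let $N_\varepsilon(\mathcal C,\alpha,\beta)$ be the number of individuals needed to reach error at most $\alpha$ with probability at least $1-\beta$. No single realizable distribution gives both labels to the same point, but a mixture of them can. The modulus $\delta(\alpha)$, defined in Section 2, measures how similar a collection of realizable distributions can look while their mixture carries label noise of order $\alpha$. We prove that, for $\varepsilon\le1$ and $\beta\le1/100$,

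$$
\frac{10^{-4}}{\varepsilon^2\,\delta(32\alpha)^2}
\;\le\;N_\varepsilon(\mathcal C,\alpha,\beta)\;\le\;
\Big\lceil32\log\frac1\beta\Big\rceil\left(1+\frac{19\log|\mathcal C|}{\varepsilon^2\,\delta(\alpha/4)^2}\right).
\tag{1.1}
$$

This holds for every finite class. The known agnostic characterization has the same gap $\log|\mathcal C|$, and it loses a factor $\log(1/\alpha)$ in the accuracy where (1.1) loses a constant.

The approach comes from Rohde and Steinberger (2020). Following Donoho and Liu (1991), they characterized the locally private risk of estimating a linear functional over a convex model by a total variation modulus of continuity. They first bound the risk of a *given* channel by a privatized Hellinger modulus. They then use Sion's minimax theorem to find *one* binary channel that separates all relevant pairs of distributions at once. We follow these two steps. In our problem, however, the model is not convex and the decision is a classifier, so pairs have to be replaced by larger collections.

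This replacement cannot be avoided. The earlier lower bounds of Daniely and Feldman, Dagan and Feldman, and Edmonds et al. compare two distributions at a time. We construct classes with $\log|\mathcal C|=d^{O(1)}$ that require $2^{\Omega(d)}$ individuals, although collections of polynomial size give only polynomial bounds. The same construction shows that the sample complexity is hard to approximate within any polynomial. Under a standard complexity assumption, then, no efficiently computable analogue of the $\gamma_2$ norm exists for realizable learning.

Section 2 introduces the model and the modulus. Section 3 gives the lower bound and Section 4 shows that it is attainable. Section 5 contains examples, and Section 6 the two impossibility results. Most proofs are in the appendices.

## 2. Preliminaries and notation

Let $\mathcal X$ be a finite set, $\mathcal U=\mathcal X\times\{\pm1\}$ and $\mathcal C\subseteq\{\pm1\}^{\mathcal X}$. For $c\in\mathcal C$, let $\mathcal P_c$ be the convex set of probability measures supported on $\{(x,c(x)):x\in\mathcal X\}$, and put $\mathcal P=\bigcup_c\mathcal P_c$. We write $\mu f=\int f\,d\mu$. For a finite measure $\mu$ on $\mathcal U$ and a hypothesis $h:\mathcal X\to\{\pm1\}$, define the *error* and the *conflict* by

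$$
L(\mu,h)=\mu\{(x,y):h(x)\ne y\},\qquad
\kappa(\mu)=\sum_{x}\mu(x,1)\wedge\mu(x,-1)=\min_hL(\mu,h).
$$

Logarithms are natural unless a base is shown. The Hellinger distance is normalized by $d_H^2=\int(\sqrt p-\sqrt q)^2$, so that $d_{TV}^2\le d_H^2\le\mathrm{KL}$.

### 2.1 Locally private sample complexity

A channel $Q$ on $\mathcal U$ is *$\varepsilon$-private* if $Q(A|u)\le e^\varepsilon Q(A|u')$ for all $u,u'$ and all measurable $A$. In a non-interactive protocol, $n$ individuals hold independent examples from $P$. Individual $i$ releases the output $Z_i$ of an $\varepsilon$-private channel $Q_i$. A possibly randomized learner maps $Z_1,\dots,Z_n$ to a hypothesis $\hat h$, which need not belong to $\mathcal C$.

We let $N_\varepsilon(\mathcal C,\alpha,\beta)$ be the least $n$ for which some protocol satisfies

$$
\sup_{P\in\mathcal P}\Pr\big(L(P,\hat h)>\alpha\big)\le\beta .
$$

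Our lower bounds allow the channels to depend on public randomness. Our upper bounds do not use it.

### 2.2 Configurations and a minimax identity

**Definition 2.1.** Let $(S,P,R)$ be a random triple with finitely many values, where $P\in\mathcal P$ and $R$ is a measure on $\mathcal U$. Put $\bar P=\mathbb E[P|S]$ and $\bar R=\mathbb E[R|S]$. The triple is a *configuration of level $\alpha>0$* if

$$
0\le R\le P,\qquad R(\mathcal U)\le\alpha,\qquad \mathbb E\,\kappa(\bar R)\ge\alpha/16 .
$$

Its *spread* $\sigma\ge0$ is given by

$$
\sigma^2=\max_{f:\,\mathcal U\to[-1,1]}\mathbb E\,(Pf-\bar Pf)^2 .
$$

The *modulus* $\delta(\alpha)$ is the infimum of the spread over all configurations of level $\alpha$, with $\inf\varnothing=\infty$.

The variable $S$ selects a collection of realizable distributions, and $R$ marks the part of each that takes part in the conflict. The function $f$ may not depend on $S$, which expresses the absence of interaction. Scaling $R$ shows that $\delta$ is non-decreasing.

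If $S$ is constant and $P$ is uniform on $\{P_0,P_1\}$, then $\sigma=d_{TV}(P_0,P_1)$. Thus $\delta$ is a many-point analogue of the inverse of the total variation modulus, with the conflict in place of the increment of a functional.

We use the following case of Sion (1958, Corollary 3.3).

**Proposition 2.2.** *Let $\mathbb K$ and $\mathbb V$ be non-empty convex subsets of Euclidean spaces, with $\mathbb K$ compact, and let $F$ be affine in each argument. Then $\max_{\mathbb K}\inf_{\mathbb V}F=\inf_{\mathbb V}\max_{\mathbb K}F$.*

## 3. A general lower bound on the private sample complexity

**Theorem 3.1.** *For $\varepsilon\in(0,1]$, $\alpha>0$ and $\beta\le1/100$,*

$$
N_\varepsilon(\mathcal C,\alpha/32,\beta)\ge\frac{10^{-4}}{\varepsilon^2\delta(\alpha)^2}.
$$

A learner that receives data from $\bar P$ must err on a fixed share of the marked mass. If the spread is small, it cannot tell these data from data drawn from $P$. The proof, in Appendix A, uses an information bound of Duchi, Jordan and Wainwright (2018) in the form given by Edmonds, Nikolov and Ullman (2020).

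## 4. Attainability of the lower bound

For a channel $Q$ with finitely many outputs, define the privatized Hellinger modulus by

$$
\delta^{Q}(\alpha)^2=\inf\ \mathbb E\,d_H^2(QP,Q\bar P),
$$

where the infimum runs over all configurations of level $\alpha$. We first show that this quantity controls learning through $Q$. We then maximize it over a family of private channels.

### 4.1 Upper bounds for a given channel

**Theorem 4.1.** *Suppose that all $n$ individuals use $Q$ and that $n\,\delta^Q(\alpha)^2>\log|\mathcal C|$. Then there is a learner with*

$$
\sup_{P\in\mathcal P}\mathbb E\big[L(P,\hat h)\wedge\alpha\big]\le\alpha/8 .
$$

The proof is in Appendix B. It tracks the information gained about the concept only, and averages out the feature distribution using the convexity of each $\mathcal P_c$. This is why $|\mathcal X|$ does not appear. We take this way of combining posterior means, the chain rule and Bayesian duality from sequential decision theory (Russo and Van Roy, 2016; Lattimore and Szepesvári, 2019; Foster et al., 2022). The resulting learner is not claimed to be computationally efficient.

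### 4.2 A general attainability result

Let $\mathcal F=\{\pm1\}^{\mathcal U}$ and $\vartheta=(e^\varepsilon-1)/(e^\varepsilon+1)$. For a probability vector $\pi$ on $\mathcal F$, the channel $Q^\pi$ acts on $u\in\mathcal U$ as follows. It draws $f\sim\pi$ and releases $(f,\zeta)$, where

$$
\Pr(\zeta=\pm1\mid f,u)=\tfrac12\big(1\pm\vartheta f(u)\big).
$$

This is a mixture of the binary channels of Rohde and Steinberger (2020). It is $\varepsilon$-private because $(1+\vartheta)/(1-\vartheta)=e^\varepsilon$.

**Theorem 4.2.** *For every $\alpha>0$ there is a $\pi$ with $\delta^{Q^\pi}(\alpha)\ge\vartheta\,\delta(\alpha)/2$.*

*Proof.* We may assume that a configuration of level $\alpha$ exists. Associate with each one the vector $v=(v_f)_{f\in\mathcal F}$, where $v_f=\mathbb E(Pf-\bar Pf)^2$. The set $\mathbb V$ of these vectors is convex: two configurations can be mixed by tossing a coin and recording the outcome in $S$.

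A convex function on a cube is maximal at a vertex, so $\max_{f\in\mathcal F}v_f=\sigma^2$. Proposition 2.2 gives

$$
\max_\pi\inf_{v\in\mathbb V}\sum_f\pi_fv_f=\inf_{v\in\mathbb V}\max_{f\in\mathcal F}v_f=\delta(\alpha)^2 .
$$

Let $\pi$ attain the maximum. Given $f$, the laws of $\zeta$ under $P$ and $\bar P$ are at total variation distance $\vartheta|Pf-\bar Pf|/2$. Since $f$ is released and has the same law in both cases, every configuration of level $\alpha$ satisfies

$$
\mathbb E\,d_H^2(Q^\pi P,Q^\pi\bar P)\ge\frac{\vartheta^2}4\sum_f\pi_fv_f\ge\frac{\vartheta^2}4\,\delta(\alpha)^2.\qquad\square
$$

**Corollary 4.3.** *The bounds (1.1) hold for every finite class, every $\alpha>0$, $\varepsilon\in(0,1]$ and $\beta\in(0,1/100]$. The upper bound is attained with a single channel $Q^\pi$ used by all individuals.*

*Proof.* The lower bound is Theorem 3.1. For the upper bound, apply Theorems 4.1 and 4.2 at level $\alpha/4$, and note that $4/\vartheta^2\le19/\varepsilon^2$. By Markov's inequality, at most $1+19\log|\mathcal C|/(\varepsilon^2\delta(\alpha/4)^2)$ individuals give error below $\alpha/4$ with probability at least $7/8$.

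Repeat this on $k=\lceil32\log(1/\beta)\rceil$ disjoint groups and take a pointwise majority vote. By Hoeffding's inequality, at most $k/4$ runs fail, except with probability $e^{-k/32}\le\beta$. On that event, at least $k/4$ successful runs err wherever the vote errs. Hence the vote has error at most $\alpha$. $\square$

## 5. Examples

Let $k=|\mathcal C|\ge2$. Every class satisfies

$$
\delta(\alpha)\ge\frac{\alpha}{8\sqrt k}.\tag{5.1}
$$

To see this, put $f_c(x,y)=yc(x)$. In a configuration, choose $c=c(P)$ with $P\in\mathcal P_c$. Then

$$
\frac\alpha{16}\le\mathbb E\,L(\bar P,c)=\frac12\,\mathbb E\,(Pf_c-\bar Pf_c)\le\frac12\Big(\sum_{c'\in\mathcal C}\mathbb E(Pf_{c'}-\bar Pf_{c'})^2\Big)^{1/2}\le\frac{\sigma\sqrt k}2 .
$$

Now suppose that the concepts are orthogonal under some distribution on $\mathcal X$, as coordinates and parities are under the uniform distribution on the cube. Let $P_c$ and $P^\circ$ label this distribution by $c$ and by a fair coin, respectively. Bessel's inequality gives

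$$
\frac1k\sum_c(P_cf-P^\circ f)^2\le\frac1k\qquad\text{whenever }\|f\|_\infty\le1 .
$$

Take $S$ constant, $c$ uniform and $R=P=P_c$. The conflict of $\bar P$ is at least $(1-k^{-1/2})/2>1/16$, so $\delta(1)\le k^{-1/2}$. Together with (5.1), this gives $\delta(\alpha)\asymp k^{-1/2}$ for fixed $\alpha\le1$.

By Lemma A.1, the released data carry at most $9n\varepsilon^2/k$ nats of information about $c$. A hypothesis with error below $1/4$ determines $c$. For fixed $\alpha<1/4$ and $\beta=1/100$, Fano's inequality and (1.1) therefore give $N_\varepsilon\asymp k\log k/\varepsilon^2$ as $k\to\infty$, in line with the selection bound of Ullman (2018). So the factor $\log|\mathcal C|$ cannot be removed from the upper bound in (1.1).

## 6. Studying the modulus

Let $\delta_k(\alpha)$ be defined like $\delta(\alpha)$, but using only configurations in which $P$ takes at most $k$ values given $S$. The case $k=2$ corresponds to Le Cam's method with a randomly chosen pair. We ask whether $\delta_k$ with a moderate $k$, or any efficiently computable quantity, could replace $\delta$ in (1.1).

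One construction answers both questions. The *star number* $\mathfrak s(\mathcal B)$ of a family of binary-valued functions is the largest $k$ for which there are functions $\varphi_1,\dots,\varphi_k\in\mathcal B$ and points $t_1,\dots,t_k$ with $\varphi_i(t_j)=1$ exactly when $i=j$. This is a one-sided version of the parameter of Hanneke and Yang (2015). An *interval DNF* on $\{0,1\}^d$ is a disjunction of at most $d^2$ terms, each of which prescribes the bits in one interval of coordinates.

**Theorem 6.1.** *There is an absolute constant $C_0$ with the following property. Let $d\ge2$, and let $\mathcal B$ be a family of at most $2^d$ interval DNFs on $\{0,1\}^d$ with $\mathfrak s=\mathfrak s(\mathcal B)\ge1$. A randomized algorithm, running in time $2^{d^{O(1)}}$, produces a class $\mathcal C$ on a set $\mathcal X$ with $\log(|\mathcal C||\mathcal X|)\le d^{C_0}$. With probability at least $9/10$, the following hold for all $\alpha\in(0,1]$ and $k\ge1$:*

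1. *$\delta(\alpha)\ge\big(\alpha/(d\mathfrak s)\big)^{C_0}$;*
2. *$\delta_k(\alpha)\ge\big(\alpha/(dk)\big)^{C_0}$;*
3. *$\delta(1)\le4/\sqrt{\mathfrak s}$, provided that $\mathfrak s\ge2$.*

In these classes, each concept can be tested against the negative examples, but the positive examples can be made uninformative. A learner is then forced to take the union of all concepts that pass the test. The star number measures how the small errors of these concepts add up. The proof is in Appendix C.

Taking for $\mathcal B$ the $2^d$ indicators of single points, and applying Theorem 3.1, gives the first consequence.

**Corollary 6.2.** *For every $d\ge2$ there is a class with $\log(|\mathcal C||\mathcal X|)\le d^{C_0}$ and $\delta_k(\alpha)\ge(\alpha/(dk))^{C_0}$ for all $k$ and $\alpha\le1$, such that*

$$
N_\varepsilon(\mathcal C,1/32,1/100)\ge10^{-6}\,2^d/\varepsilon^2\qquad\text{for all }\varepsilon\le1 .
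$$

The second consequence is proved in Appendix D.

**Corollary 6.3.** *Assume $\mathrm{NP}\not\subseteq\mathrm{BPTIME}(2^{(\log n)^{O(1)}})$. There is an absolute constant $C_1$ such that the following holds for every constant $C_2>C_1$. No quasi-polynomial-time algorithm, given the $\mathcal C\times\mathcal X$ matrix of a class and an integer $T\ge\log(|\mathcal C||\mathcal X|)$, distinguishes*

$$
N_1(\mathcal C,1/T,1/100)\le T^{C_1}\qquad\text{from}\qquad N_1(\mathcal C,1/32,1/100)\ge T^{C_2}.
$$

This excludes an efficiently computable characterization even if one permits polynomial losses in the sample size, as well as polylogarithmic losses in $|\mathcal C||\mathcal X|$ in both the sample size and the accuracy.

## Appendix A. Proof of the lower bound

**Lemma A.1.** *Let $Q$ be $\varepsilon$-private with $\varepsilon\le1$. Let $(P,P')$ be a finitely valued random pair of probability measures on $\mathcal U$ with $\mathbb E(Pf-P'f)^2\le\sigma^2$ whenever $\|f\|_\infty\le1$. Then $\mathbb E\,\mathrm{KL}(QP\|QP')\le9\varepsilon^2\sigma^2$.*

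*Proof.* Fix $u_0\in\mathcal U$ and put $\nu=Q(\cdot|u_0)$. Each $Q(\cdot|u)$ has a $\nu$-density $q(\cdot|u)$ with values in $[e^{-\varepsilon},e^\varepsilon]$. Hence $f_z(u)=(q(z|u)-1)/(e^\varepsilon-1)$ lies in $[-1,1]$, and

$$
\mathrm{KL}(QP\|QP')\le\chi^2(QP\|QP')\le e^\varepsilon(e^\varepsilon-1)^2\int(Pf_z-P'f_z)^2\,d\nu(z).
$$

Take expectations and use $e^\varepsilon(e^\varepsilon-1)^2\le9\varepsilon^2$. $\square$

*Proof of Theorem 3.1.* Fix a configuration of level $\alpha$ and spread $\sigma$, and a protocol with $n$ individuals that achieves $(\alpha/32,\beta)$. Put $W=L(R,\hat h)/\alpha\in[0,1]$.

If the data are drawn from $P$, then $R\le P$ gives $\mathbb EW\le1/32+1/100$. If they are drawn from $\bar P$, then $\hat h$ is independent of $R$ given $S$, so

$$
\mathbb EW=\mathbb EL(\bar R,\hat h)/\alpha\ge\mathbb E\kappa(\bar R)/\alpha\ge1/16 .
$$

Condition on any public randomness. By additivity of KL over individuals, Lemma A.1, and the inequalities of Pinsker and Jensen, the two expectations differ by at most $(9n\varepsilon^2\sigma^2/2)^{1/2}$. Thus

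$$
n\varepsilon^2\sigma^2\ge\tfrac29\big(\tfrac1{32}-\tfrac1{100}\big)^2>10^{-4}.
$$

Take the infimum over configurations. $\square$

## Appendix B. Proof of Theorem 4.1

First let $P$ be drawn from a finitely supported prior on $\mathcal P$, and choose $c=c(P)$ with $P\in\mathcal P_c$. The chain rule for mutual information gives

$$
\sum_{t=0}^{n-1}I(c;Z_{t+1}\mid Z_1,\dots,Z_t)\le\log|\mathcal C| .
$$

Fix a $t$ whose term is at most $\log|\mathcal C|/n$, and set

$$
S=(Z_1,\dots,Z_t),\qquad P'=\mathbb E[P\mid c,S],\qquad\bar P=\mathbb E[P\mid S]=\mathbb E[P'\mid S].
$$

By convexity, $P'\in\mathcal P_c$. The law of $Z_{t+1}$ is $QP'$ given $(c,S)$, and $Q\bar P$ given $S$. Therefore

$$
\mathbb E\,d_H^2(QP',Q\bar P)\le\mathbb E\,\mathrm{KL}(QP'\|Q\bar P)=I(c;Z_{t+1}\mid S)<\delta^Q(\alpha)^2 .
$$

Call $R=R(c,S)$ *admissible* if $0\le R\le P'$ and $R(\mathcal U)\le\alpha$. By the last display, $(S,P',R)$ is never a configuration of level $\alpha$. So $\mathbb E\kappa(\bar R)<\alpha/16$ for every admissible $R$.

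For $g:\mathcal X\to[-1,1]$, extend the error by $L(\mu,g)=\int\frac12(1-yg(x))\,d\mu$. Then

$$
\mathbb E\kappa(\bar R)=\min_{(g_s)}\mathbb E\,L(R,g_S).
$$

The expression being minimized is affine in $R$ and in $(g_s)$, and both range over compact convex sets. By Proposition 2.2, there is one family $(g_s)$ with $\mathbb EL(R,g_S)\le\alpha/16$ for all admissible $R$.

Let $h_s=\operatorname{sign}g_s$, with ties broken arbitrarily. Choose $R$ to be the restriction of $P'$ to the examples on which $h_S$ errs, scaled to have mass $L(P',h_S)\wedge\alpha$. On these examples $\frac12(1-yg_S(x))\ge\frac12$. Hence $\mathbb E[L(P',h_S)\wedge\alpha]\le\alpha/8$. The map $P\mapsto L(P,h)\wedge\alpha$ is concave, so Jensen's inequality given $(c,S)$ yields

$$
\mathbb E[L(P,h_S)\wedge\alpha]\le\alpha/8 .
$$

It remains to remove the prior. The randomized learners form a compact convex subset of a Euclidean space, and the risk $\mathbb E[L(P,\hat h)\wedge\alpha]$ at each $P$ is affine on this set. By what we have shown and Proposition 2.2, every finite subset of $\mathcal P$ admits a learner with risk at most $\alpha/8$ at all its points. The finite intersection property gives one learner for all of $\mathcal P$. $\square$

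## Appendix C. Proof of Theorem 6.1

We use three known devices:

- Markov's inequality for polynomials, as applied to Boolean functions by Nisan and Szegedy (1994);
- a Reed–Solomon variant of the pattern matrices of Sherstov (2011);
- low-degree checks that turn a promise into a total function, as in the cheat sheets of Aaronson, Ben-David and Kothari (2016).

Hiding examples from a non-interactive learner by matching moments goes back to Dagan and Feldman (2020).

All implied constants in this appendix are absolute. If $Y$ is a sum of independent $[0,1]$-valued variables, then $2^z\le1+z$ on $[0,1]$ gives

$$
\Pr(Y\ge u)\le2^{-u}e^{\mathbb EY}.\tag{C.1}
$$

### C.1 Encoding the base points

Let $\rho\in[d^2,2d^2]$ be prime. For an interval $I\subseteq\{1,\dots,d\}$ and $z\in\mathbb F_\rho$, consider the integer

$$
H_{I,z}(t)=\sum_{i\in I}(z^i\bmod\rho)\,t_i\in\{0,\dots,d\rho\}.
$$

Let $e(t)\in\{0,1\}^m$ consist of the bits of $t$ and of all indicators $v_{I,z,j}=\mathbf 1\{H_{I,z}(t)=j\}$. Then $d\le m\le d^{O(1)}$. Within $\{0,1\}^m$, the image of $e$ is cut out by the affine equations

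$$
\sum_jv_{I,z,j}=1,\qquad\sum_jj\,v_{I,z,j}=H_{I,z}(t).
$$

Let $D(v)$ be $\sum_lv_l(v_l-1)$ plus the sum of the squared residuals of these equations. On $\mathbb N_0^m$, this quadratic vanishes on the image of $e$ and is at least $1$ elsewhere.

For a term "$t_I=t^*_I$", define the linear form

$$
B(v)=\frac1\rho\sum_{z\in\mathbb F_\rho}\ \sum_{j\equiv H_{I,z}(t^*)\ (\mathrm{mod}\ \rho)}v_{I,z,j}.
$$

It is non-negative on $\mathbb N_0^m$. If $t$ satisfies the term, then $B(e(t))=1$. Otherwise $B(e(t))\le d/\rho\le1/d$, because a non-zero polynomial of degree at most $d$ has at most $d$ roots.

### C.2 Two lemmas on hiding

Put $\ell=1600md^4$ and $r=m\ell$. Divide the coordinates of $\{0,1\}^r$ into $m$ blocks of length $\ell$. For $v\in\{0,1\}^m$, let $\mu_v$ be uniform on the strings whose $l$-th block has weight $v_l$ for every $l$.

**Lemma C.1.** *There are probability measures $\nu_v$ on $\{0,1\}^r$, $v\in\{0,1\}^m$, such that:*

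1. *for every polynomial $F$ of degree at most $d$, the value $(\mu_v+\nu_v)F$ does not depend on $v$;*
2. *under $\nu_v$, the first block has weight at most one with probability at most $2^{-d}$.*

*Proof.* Let $\lambda$ be uniform on $[\lambda_0,1]$, where $\lambda_0=1/(4d^2)$, and let $\|\cdot\|$ be the supremum norm on this interval. For a univariate polynomial $\phi$ of degree at most $d$, Markov's inequality states that

$$
\|\phi'\|\le\frac{2d^2}{1-\lambda_0}\|\phi\|\le4d^2\|\phi\| .
$$

It follows that $|\phi|\ge\|\phi\|/2$ on an interval of length $1/(8d^2)$, so $\|\phi\|\le16d^2\,\mathbb E|\phi(\lambda)|$. Taylor expansion at $\lambda_0$ also gives $|\phi^{(j)}(0)|\le e(4d^2)^j\|\phi\|$.

Thus, for $1\le j\le d$, the $j$-th coefficient of $\phi$ is at most $(200d^4)^j\,\mathbb E|\phi(\lambda)|$ in absolute value. By the Hahn–Banach theorem there are functions $g_j$ with

$$
|g_j|\le(200d^4)^j,\qquad\mathbb E[\lambda^ig_j(\lambda)]=\mathbf 1\{i=j\}\quad(0\le i\le d).
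$$

We may take $F$ multilinear. Let $\tilde F(\theta)$ be its expectation when the bits are independent and those in block $l$ have mean $\theta_l$. This is a polynomial of degree at most $d$ in $\theta$. Write $\tilde F_U$ for the coefficient of $\prod_{l\in U}\theta_l$. Checking monomials shows that

$$
\mu_vF=\sum_{U\subseteq\operatorname{supp}v}\ell^{-|U|}\tilde F_U .
$$

Now let $\xi_1,\dots,\xi_m$ be independent uniform signs, independent of $\lambda$, and put $\theta_l=\lambda(3+\xi_l)/4$. For $1\le|U|\le d$,

$$
\tilde F_U=\mathbb E\Big[\tilde F(\theta)\,g_{|U|}(\lambda)\prod_{l\in U}4\xi_l\Big].
$$

Indeed, $g_{|U|}$ retains only the monomials of degree $|U|$, and the signs remove those that miss a variable of $U$. Consequently $\mu_vF=F(0)+\mathbb E[\tilde F(\theta)\psi_v]$, where

$$
\psi_v=\sum_{\substack{U\subseteq\operatorname{supp}v\\1\le|U|\le d}}\ell^{-|U|}g_{|U|}(\lambda)\prod_{l\in U}4\xi_l,
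\qquad|\psi_v|\le\Big(1+\frac{800d^4}\ell\Big)^m-1<1 .
$$

Since $\mathbb E\psi_v=0$, the function $1-\psi_v$ is a probability density for $(\lambda,\xi)$. Let $\nu_v$ be the corresponding mixture of product measures. Then $(\mu_v+\nu_v)F=F(0)+\mathbb E\tilde F(\theta)$, which proves the first claim.

If a block has weight at most one, then one of its halves is zero. As $\theta_1\ge\lambda_0/2$, this has probability at most $2e^{-\ell\lambda_0/4}\le2^{-d}$. $\square$

Put $q=2r$, take a prime $p\in[qr,q^2]$, and fix disjoint sets $E_1,\dots,E_r\subseteq\mathbb F_p$ of size $q$. Let $\mathcal X$ be the space of polynomials over $\mathbb F_p$ of degree less than $r+d$. A *key* is a pair

$$
s=(a,b)\in(E_1\times\dots\times E_r)\times\mathbb F_p^r .
$$

It assigns to $x\in\mathcal X$ the string $w(s,x)=(\mathbf 1\{x(a_i)\ne b_i\})_{i\le r}$. For a signed measure $\mu$ on $\{0,1\}^r$, let $\mu^s$ be the signed measure on $\mathcal X$ that spreads the mass of each $w$ uniformly over $\{x:w(s,x)=w\}$.

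**Lemma C.2.** *Suppose that $\mu F=0$ for all polynomials $F$ of degree at most $d$. Then, for a uniformly random key $s$ and every $f:\mathcal X\to[-1,1]$,*

$$
\mathbb E(\mu^sf)^2\le2^{-d}\|\mu\|_1^2 .
$$

*Proof.* Let $\omega$ be a primitive $p$-th root of unity. Expand $f=\sum_\Lambda\hat f(\Lambda)\,\omega^{\Lambda(x)}$ over the linear functionals $\Lambda$ on $\mathcal X$. Evaluations at any $r+d$ distinct points are linearly independent.

The character $\omega^\Lambda$ has $\mu^s$-integral zero unless $\Lambda(x)=\sum_i\gamma_ix(a_i)$ for some, necessarily unique, $\gamma\in\mathbb F_p^r$. In that case the integral is

$$
\omega^{\langle\gamma,b\rangle}\int\prod_{i:\gamma_i\ne0}\Big(1-\frac p{p-1}w_i\Big)\,d\mu(w).
$$

This vanishes if $|\operatorname{supp}\gamma|\le d$, and it always has absolute value at most $\|\mu\|_1$. Averaging over $b$ removes the cross terms in the square. Since $\sum|\hat f(\Lambda)|^2\le1$, it suffices to show that each fixed $\Lambda$ has a representation with $|\operatorname{supp}\gamma|>d$ with probability at most $2^{-d}$ over $a$.

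Fix a set $U$ of $d$ indices, and fix $a_i$ for $i\notin U$. At most one choice of $(a_i)_{i\in U}$ admits a representation with $U\subseteq\operatorname{supp}\gamma$. Indeed, two such representations involve at most $r+d$ points together, so they coincide. The probability is therefore at most $\binom rdq^{-d}\le2^{-d}$. $\square$

### C.3 The class

Let $v(s,x)\in\mathbb N_0^m$ be the vector of block weights of $w(s,x)$. Call $x$ *valid* for $s$ if $v(s,x)=e(t)$ for some $t$. Draw a list $\mathcal S$ of $2^d|\mathcal X|$ independent uniform keys. The class $\mathcal C$ consists of the functions

$$
c_{s,\varphi}(x)=\begin{cases}-1,&\text{if }v(s,x)=e(t)\text{ for some }t\text{ with }\varphi(t)=0,\\+1,&\text{otherwise,}\end{cases}
\qquad s\in\mathcal S,\ \varphi\in\mathcal B .
$$

The claims on size and running time follow from $p,r\le d^{O(1)}$.

Put $\Delta_t=\mu_{e(t)}+\nu_{e(t)}-\mu_0-\nu_0$. We claim that, with probability at least $9/10$, both of the following hold.

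- **(a)** For all $t$ and all $f:\mathcal X\to[-1,1]$, the average of $(\Delta_t^sf)^2$ over $s\in\mathcal S$ is at most $64\cdot2^{-d}$.
- **(b)** For all $x\ne x'$, at most $3\log_2|\mathcal X|$ keys in $\mathcal S$ make both $x$ and $x'$ valid.

For (a), it suffices by convexity to treat $f\in\{\pm1\}^{\mathcal X}$. The variables $(\Delta_t^sf)^2/16$ lie in $[0,1]$. By Lemmas C.1 and C.2, their sum over $\mathcal S$ has mean at most $|\mathcal X|$. Applying (C.1) with $u=4|\mathcal X|$ and a union bound, we find that (a) fails with probability at most $2^d(e/8)^{|\mathcal X|}$.

For (b), let $k_i$ be the number of points of $E_i$ at which $x$ and $x'$ agree. Then $\sum_ik_i<r+d$. If both are valid for $s$, then $x(a_i)=b_i=x'(a_i)$ for at least $r-2m$ indices. For a uniform key, this has probability at most

$$
(qp)^{2m-r}\prod_i(1+k_i)\le2^{r+d}(qp)^{2m-r}.
$$

Using $|\mathcal X|=p^{r+d}$, $p\le q^2$ and $d\le m\le r/16$, the expected number of such keys in $\mathcal S$ is at most

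$$
2^{r+2d}p^{d+2m}q^{2m-r}\le4^rq^{8m-r}\le(16/q)^{r/2}\le1 .
$$

By (C.1) and a union bound over pairs, (b) fails with probability at most $e/|\mathcal X|$. The two failure probabilities sum to less than $1/10$. From now on, assume (a) and (b).

### C.4 Proof of parts 1 and 2

*The star number of $\mathcal C$.* Suppose that $c_{s_i,\varphi_i}(x_j)=1$ exactly when $i=j$. Then the $x_j$ are distinct, and $x_j$ is valid for $s_i$ whenever $j\ne i$.

On the indices for which $x_i$ is not valid for $s_i$, the matrix $D(v(s_i,x_j))$ is diagonal and invertible. Each function $D(v(s,\cdot))$ is a linear combination of products of at most two indicators $\mathbf 1\{x(a)=b\}$ with $a,b\in\mathbb F_p$. So there are at most $(p^2+1)^2$ such indices.

On the remaining indices, every $x_j$ is valid for every $s_i$. By (b), at most $3\log_2|\mathcal X|$ keys occur. Indices that share a key give a star of $\mathcal B$. Hence

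$$
\mathfrak s(\mathcal C)\le(p^2+1)^2+3\mathfrak s\log_2|\mathcal X|\le d^{O(1)}\mathfrak s.\tag{C.2}
$$

*Testing a concept on negative examples.* For $\tau\in(0,1)$, let $j=2+\lceil\log(1/\tau)/\log d\rceil$. For $c=c_{s,\varphi}$, define

$$
G_c(x,y)=\mathbf 1\{y=-1\}\Big(D(v(s,x))+\sum_BB(v(s,x))^j\Big),
$$

where $B$ runs over the linear forms of the terms of $\varphi$. By Section C.1, $G_c\ge0$. Moreover, $G_c(x,-1)\ge1$ if $c(x)=1$, and $G_c(x,-1)\le d^{2-j}\le\tau$ if $c(x)=-1$.

All the $G_c$ are linear combinations of the same $\{0,1\}$-valued functions, namely $\mathbf 1\{y=-1\}$ times a product of at most $j$ indicators $\mathbf 1\{x(a)=b\}$. There are $d^{O(j)}$ of these, and all coefficients are bounded by $d^{O(j)}$.

Consider a configuration of level $\alpha$ and spread $\sigma$, and choose $c=c(P)$ with $P\in\mathcal P_c$. Bounding each of these functions separately gives

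$$
\mathbb E|PG_c-\bar PG_c|\le\Gamma\sigma,\qquad\text{where }\Gamma=d^{O(j)}=(d/\tau)^{O(1)}.
$$

Since $PG_c\le\tau$, the mass $u_c=\bar P\{(x,-1):c(x)=1\}$ satisfies $\mathbb Eu_c\le\tau+\Gamma\sigma$.

*Conclusion.* Suppose that $P$ takes at most $k\le\infty$ values given $S$. Put

$$
k^*=k\wedge\mathfrak s(\mathcal C),\qquad\tau'=\frac{\alpha}{64k^*},\qquad\tau=\frac{\alpha\tau'}{64}.
$$

Among the concepts that occur given $S$, retain those with $u_c\le\tau'$. Let $h_S$ be $+1$ exactly on the union of their positive sets. In an inclusion-minimal subfamily with the same union, every member has a point of its own. That subfamily therefore has at most $k^*$ members.

It follows that $h_S$ errs on negative examples of $\bar P$-mass at most $k^*\tau'$. It errs on positive examples of $P$ only if $c(P)$ was not retained. By Markov's inequality,

$$
\frac\alpha{16}\le\mathbb E\kappa(\bar R)\le\mathbb EL(\bar P,h_S)\le k^*\tau'+\frac{\tau+\Gamma\sigma}{\tau'}=\frac\alpha{32}+\frac{\Gamma\sigma}{\tau'} .
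$$

Thus $\sigma\ge2\tau/\Gamma\ge(\alpha/(dk^*))^{O(1)}$. This proves part 2 and, with (C.2), part 1.

### C.5 Proof of part 3

Let $(\varphi_i,t_i)_{i\le\mathfrak s}$ be a star of $\mathcal B$, and note that $\mathfrak s\le2^d$. Let $\nu_i'$ be $\nu_{e(t_i)}$ conditioned on the first block having weight at least two. Put

$$
\bar\mu=\frac1{\mathfrak s}\sum_j\mu_{e(t_j)},\qquad\bar\mu_{-i}=\frac1{\mathfrak s-1}\sum_{j\ne i}\mu_{e(t_j)} .
$$

Write $[\mu]_\pm$ for a measure $\mu$ on $\mathcal X$ with the label $\pm1$ attached. Draw $S$ uniformly from $\mathcal S$ and, independently, $J$ uniformly from $\{1,\dots,\mathfrak s\}$. Set

$$
R=P=\tfrac13\Big([\mu_{e(t_J)}^S]_++[(\nu_J')^S]_++[\bar\mu_{-J}^S]_-\Big).
$$

This distribution is realized by $c_{S,\varphi_J}$, because the middle term lives on points that are not valid for $S$. Also $\bar R\ge\frac13([\bar\mu^S]_++[\bar\mu^S]_-)$, so $\kappa(\bar R)\ge1/3$. We have a configuration of level $1$.

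A conditional mean minimizes the mean squared error. To bound the spread, we may therefore replace $\bar P$ by

$$
\tfrac13\big([(\mu_0+\nu_0)^S]_++[\bar\mu^S]_-\big),
$$

which depends on $S$ only. We have $\|\nu_i'-\nu_{e(t_i)}\|_1\le2\cdot2^{-d}$ and $\|\bar\mu_{-i}-\bar\mu\|_1\le2/\mathfrak s$. Together with (a) and Minkowski's inequality, this gives

$$
\sigma\le\frac13\Big(8\cdot2^{-d/2}+2\cdot2^{-d}+\frac2{\mathfrak s}\Big)\le\frac4{\sqrt{\mathfrak s}}.\qquad\square
$$

## Appendix D. Proof of Corollary 6.3

By the PCP theorem (Arora et al., 1998), there is a constant $\gamma_0>0$ such that it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment violates at least a fraction $\gamma_0$ of the clauses. We turn this gap into a gap in the star number. The reduction is that of Feige et al. (1996), with random sparsification as in Zuckerman (1996). Related reductions for induced matchings appear in Chalermsook, Laekhanukit and Nanongkai (2013).

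Let $T$ be the total number of variables and clauses, which we may assume to be large. Put $M=\lceil T^{C_2+1}\rceil$ and $h=\lceil\gamma_0^{-1}\log M\rceil$. Draw $M$ independent *tests*, each consisting of $h$ independent uniform clauses.

A *view* is the number of a test, followed by the $3h$ literals that record the values of its variables under some assignment satisfying its clauses. Encode views in fixed-length fields, of total length $d=O(\log^2T)$. For a view $z$, let $\varphi_z(t)=1$ if $t=z$, or if some literal field of $t$ contains the negation of a literal of $z$. Otherwise let $\varphi_z(t)=0$. This is an interval DNF with at most $1+9h^2\le d^2$ terms. Let $\mathcal B$ be the family of all $\varphi_z$. If there are no views, the formula is unsatisfiable and we stop.

*Satisfiable formulas.* One satisfying assignment gives $M$ distinct and mutually consistent views. Hence $\mathfrak s(\mathcal B)\ge M$.

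*Formulas of the second kind.* A fixed assignment passes each test with probability at most $1/M$. By (C.1) and a union bound, with probability at least $1-e2^{-T}$ no assignment passes $2T$ tests. Consider a star $(\varphi_{z_i},t_i)$ on this event.

If $t_i$ contains the negation of a literal of $z_i$, attach that literal to $i$. Two indices $i\ne j$ cannot receive the same literal, since then $\varphi_{z_i}(t_j)=1$. So there are at most $2T$ such indices.

All other indices have $t_i=z_i$, and these views are distinct and mutually consistent. They belong to different tests, because distinct views of one test contradict each other. A single assignment passes all these tests, so there are fewer than $2T$ of them. Hence $\mathfrak s(\mathcal B)\le4T$.

Now apply Theorem 6.1. It takes time $2^{(\log T)^{O(1)}}$, and for large $T$ both $d$ and $\log(|\mathcal C||\mathcal X|)$ are at most $T$. In the satisfiable case, part 3 and Theorem 3.1 give

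$$
N_1(\mathcal C,1/32,1/100)\ge10^{-6}M\ge T^{C_2}.
$$

In the other case, part 1 gives $\delta(1/(4T))\ge T^{-4C_0}$, and (1.1) yields

$$
N_1(\mathcal C,1/T,1/100)\le T^{8C_0+2}.
$$

The reduction fails with probability at most $1/10+e2^{-T}<1/3$. With $C_1=8C_0+2$, an algorithm as in the corollary would therefore decide an NP-hard problem in randomized quasi-polynomial time. $\square$
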